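\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\twr}{\operatorname{twr}}

\begin{document}

\title{Poset Ramsey numbers for colorings of chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $t$-chain of a poset is a set of $t$ pairwise comparable elements. For a poset $P$, let $R_{k,t}(P)$ be the least $N$ such that every $k$-coloring of the $t$-chains of the Boolean lattice $Q_N$ admits an induced copy of $P$ whose $t$-chains all have the same color. Cox and Stolee asked whether this number exists for $t\ge2$. Katona and Mao showed that it does, but its growth has remained open.

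We show that it is governed by the hypergraph Ramsey number $r_t(h;k)$, where $h$ is the height of $P$. For fixed $k\ge 2$, we prove that $R_{k,t}(Q_n)=r_t(n+1;k)^{1+o(1)}$ for every fixed $t\ge3$, and that $R_{k,2}(Q_n)=2^{\Theta(n)}$. For a fixed poset $P$ of height $h>t$ and growing $k$, we determine $R_{k,t}(P)$ in terms of $r_t(h;k)$ up to a logarithmic factor.
\end{abstract}

\section{Introduction}

All posets in this paper are finite, and their elements are called \textit{vertices}. An \textit{embedding} of a poset $P$ into a poset $Q$ is a map $\phi\colon P\to Q$ such that $u\le_P v$ holds exactly when $\phi(u)\le_Q\phi(v)$. Its image is an \textit{(induced) copy} of $P$. A \textit{$t$-chain} is a set of $t$ pairwise comparable vertices, and the \textit{height} of $P$ is the largest $t$ for which $P$ has a $t$-chain. The \textit{Boolean lattice} $Q_N$ consists of the subsets of $[N]=\{1,\dots,N\}$, ordered by inclusion.

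Given a coloring of the $t$-chains of $Q_N$, a subposet is \textit{monochromatic} if all its $t$-chains have the same color. Let
\begin{multline*}
R_{k,t}(P)=\min\{N\colon \text{ every $k$-coloring of the $t$-chains of $Q_N$}\\
\text{admits a monochromatic induced copy of $P$}\}.
\end{multline*}
We compare this with the \textit{hypergraph Ramsey number} $r_t(h;k)$, the least $r$ such that every $k$-coloring of the $t$-subsets of $[r]$ admits an $h$-set whose $t$-subsets have the same color.
\medskip

Ramsey problems for posets go back to Ne\v{s}et\v{r}il and R\"odl \cite{NR} and to Kierstead and Trotter \cite{KT}. For Boolean lattices, most attention has been paid to vertex colorings, i.e., to $t=1$. Axenovich and Walzer \cite{AWa} showed that $2n\le R_{2,1}(Q_n)\le n^2+2n$. The upper bound was lowered to $n^2-(1-o(1))n\log n$ by Axenovich and Winter \cite{AWi}, and Gajdzica, Hodor, and Micek \cite{GHM} recently raised the lower bound to $\Omega\big((n/\log n)^{3/2}\big)$.

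Much less is known for $t\ge2$. Cox and Stolee \cite{CS} studied colorings of chains for weak, i.e., not necessarily induced, copies, and asked whether the induced number $R_{k,t}(P)$ exists at all. Katona, Mao, Ozeki, and Wang \cite{KMOW} gave lower bounds on $R_{k,t}(Q_n)$ which are exponential in $n$ for fixed $k$ and $t$. Katona and Mao \cite{KM} improved these bounds for large $k$. They also deduced the existence of $R_{k,t}(P)$ from the Ramsey theorem for posets with a linear extension, see \cite{NR,PTW}. That argument comes with no explicit estimate, and we know of no published upper bound on $R_{k,t}(Q_n)$ by a tower whose height is independent of $n$. Even for a weak copy of $Q_n$, looking for a monochromatic chain on $2^n$ vertices only gives the bound $r_t(2^n;k)$.
\medskip

Our first result shows that it is nearly optimal to color each chain according to the sizes of its members. Throughout, $\log$ has base $2$.

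\begin{theorem}\label{thm:main}
Let $k\ge2$ and $h\ge t\ge2$. Let $P$ be a poset of height $h$ which embeds into $Q_n$, and let $r=r_t(h;k)$. Then
$$r-1\le R_{k,t}(P)\le 2^{21}h^6(64h)^n\cdot r\log(kr).$$
\end{theorem}

For $P=Q_n$ and $t\ge3$, the factor in front of $r$ is negligible.

\begin{corollary}\label{cor:cube}
For fixed $k\ge2$ and $t\ge3$, $R_{k,t}(Q_n)=r_t(n+1;k)^{1+o(1)}$.
\end{corollary}

By \cite{GHM}, the corresponding statement for $t=1$ is false. For $t=2$, Theorem \ref{thm:main} gives $R_{k,2}(Q_n)\le 2^{O(n\log n)}$. Our second result removes the logarithm.

\begin{theorem}\label{thm:pairs}
Let $k\ge2$, and let $P$ be a poset of height $h\ge2$ which embeds into $Q_n$. Then
$$R_{k,2}(P)\le 2^{22}h^6\,2^{19n}\,k^{2kh+1}.$$
In particular, $R_{k,2}(Q_n)=2^{\Theta(n)}$ for fixed $k$.
\end{theorem}

Let $\twr_1(x)=x$ and $\twr_{i+1}(x)=2^{\twr_i(x)}$. Classical results of Erd\H{o}s, Hajnal, and Rado state that $r_t(h;k)=\twr_t(\Theta(h))$ for fixed $t\ge2$ and $k\ge4$, see \cite{CFS,GRS}. Together with Corollary \ref{cor:cube} and Theorem \ref{thm:pairs}, this gives the following.

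\begin{corollary}\label{cor:tower}
For fixed $t\ge2$ and $k\ge4$, $R_{k,t}(Q_n)=\twr_t(\Theta(n))$.
\end{corollary}

If the poset is fixed and the number of colors grows, its height again decides the behavior.

\begin{corollary}\label{cor:colors}
Fix $t\ge2$ and a poset $P$ of height $h$ with at least two $t$-chains. Let $k\to\infty$ and $r=r_t(h;k)$. If $h=t$, then $R_{k,t}(P)=\Theta(\log k)$. If $h>t$, then $r-1\le R_{k,t}(P)=O(r\log r)$.
\end{corollary}

Our starting point is the Blob Lemma \cite{KT,AWa}. It embeds the layers of $Q_n$ into a stack of small Boolean lattices, called blobs, and uses a separate set $\bX$ of $n$ ground elements to make the copy induced. For $t\ge2$ this fails, because the color of a chain may depend on its traces on $\bX$. The remedy resembles the key idea of Axenovich and Winter \cite{AWi}: a blob may reuse those ground elements of earlier blobs which the relevant lower vertices do not contain. They use this to save ground elements, whereas our aim is to create $\bX$. Each element of $\bX$ is passed through all blobs, from the lowest to the highest. In each blob it is one of many variable elements, so the coloring hardly notices whether it is used there.

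In Section \ref{sec:prelim} we introduce random stacks of blobs. Section \ref{sec:doubling} contains our main tool, the \textit{Doubling Lemma}. We prove Theorem \ref{thm:main} and Corollaries \ref{cor:cube} and \ref{cor:colors} in Section \ref{sec:main}, and Theorem \ref{thm:pairs} in Section \ref{sec:pairs}.

\section{Notation and preliminary results}\label{sec:prelim}

\subsection{Notation and definitions}

For disjoint sets $S,T\subseteq[N]$, the \textit{blob} $\cB(S;T)$ is the family of all $Z$ with $S\subseteq Z\subseteq S\cup T$, as in \cite{AWi}. Fix a coloring of the $t$-chains of $Q_N$, and call one of the colors red. A \textit{blob system} $\cS$ with $h$ levels consists of
\begin{itemize}
\item a poset $V$ and a map $\ell\colon V\to[h]$ with $\ell(u)<\ell(v)$ whenever $u<v$,
\item a set $\bY\subseteq[N]$ of \textit{variable elements},
\item sets $S_v\subseteq[N]\setminus\bY$, $v\in V$, called \textit{cores}, with $S_u\subsetneq S_v$ whenever $u<v$.
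\end{itemize}
We call $V_j=\ell^{-1}(j)$ the $j$-th \textit{level}. Restricting $\cS$ to an induced subposet of $V$ gives a \textit{subsystem}, and $\cS-U$ denotes the subsystem on $V\setminus U$.

Each blob system defines a random map $\phi\colon V\to Q_N$. Choose a \textit{labeling} $\lambda\colon\bY\to[2h+1]$ and sets $Y_v\subseteq\bY$, $v\in V$, uniformly and independently. For $v\in V_j$, let
$$\phi(v)=S_v\cup\lambda^{-1}([2j-1])\cup\big(Y_v\cap\lambda^{-1}(2j)\big).$$
Thus, given $\lambda$, the set $\phi(v)$ is a uniformly random vertex of the blob
$$\cB\big(S_v\cup\lambda^{-1}([2j-1]);\ \lambda^{-1}(2j)\big).$$
An element with odd label $2j+1$ belongs to $\phi(v)$ exactly when $\ell(v)>j$. Note that $u<v$ implies $\phi(u)\subsetneq\phi(v)$. We say that $\cS$ is \textit{red} if $\phi$ maps every $t$-chain of $V$ to a red chain, and we denote the probability of this event by $p(\cS)$. Passing to a subsystem cannot decrease this probability.
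\medskip

Suppose that $p(\cS)>0$, and let $\nu$ be the probability measure conditioned on $\cS$ being red. For $v\in V$, let $\cF_v$ be the family of those values of $Y_v$ which, with all other variables unchanged, make every $t$-chain through $v$ red. Let $d_v=|\cF_v|/2^{|\bY|}$. A chain meets each level at most once, so $\cF_v$ depends only on $\lambda$ and on the sets $Y_u$ with $\ell(u)\ne\ell(v)$. The \textit{cost} of $\cS$ is
$$\Lambda(\cS)=\sum_{v\in V}\E_\nu\ln(1/d_v).$$

For $x\in\bY$, the \textit{doubled system} $\cS^x$ has variable set $\bY\setminus\{x\}$ and vertex set $V\times\{0,1\}$, where $(u,a)<(v,b)$ if $u<v$ and $a\le b$. Both $(v,0)$ and $(v,1)$ have level $\ell(v)$. Their cores are $S_v$ and $S_v\cup\{x\}$, respectively.

Finally, an \textit{$(i,s)$-system} with $h$ levels is a blob system of the following form. Its vertices are the triples $(j,X,a)\in[h]\times Q_i\times[s]$, where $(j,X,a)<(j',X',a')$ if $j<j'$ and $X\subseteq X'$. The vertex $(j,X,a)$ has level $j$ and core $S_j\cup\{x_e: e\in X\}$. Here $S_1\subsetneq\dots\subsetneq S_h$, and $x_1,\dots,x_i$ are distinct elements outside $S_h\cup\bY$. Doubling an $(i,s)$-system gives an $(i+1,s)$-system.

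\subsection{Probabilistic tools}

Let $Z_1,\dots,Z_D$ be independent random variables, each uniform on a finite set, and let $A$ be an event of positive probability. Let $\Delta_i$ be the $\ell_1$-distance between the uniform distribution and the distribution of $Z_i$ conditioned on $A$. Then
\begin{equation}\label{eq:entropy}
\sum_{i=1}^D\Delta_i^2\le2\ln\big(1/\Pr(A)\big).
\end{equation}
Indeed, the relative entropy of the conditioned vector is at most $\ln(1/\Pr(A))$. It is at least the sum of the relative entropies of the coordinates, and the $i$-th of these is at least $\Delta_i^2/2$ by Pinsker's inequality, see \cite{CT}. This way of finding a nearly unbiased coordinate is familiar from, e.g., Raz \cite{Raz}.

We also use the Chernoff bounds $\Pr(Z\ge2\mu)\le e^{-\mu/3}$ and $\Pr(Z\le\mu/2)\le e^{-\mu/8}$ for a binomial variable $Z$ with mean $\mu$.

\subsection{Blob Lemmas}

The first lemma explains why we look for $(n,s)$-systems.

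\begin{lemma}\label{lem:copy}
Let $P$ be a poset of height $h$ which embeds into $Q_n$. If $p(\cS)>0$ for some $(n,s)$-system $\cS$ with $h$ levels, then $Q_N$ contains a copy of $P$ whose $t$-chains are all red.
\end{lemma}
\begin{proof}
Fix an outcome $\phi$ for which $\cS$ is red, and an embedding $\iota\colon P\to Q_n$. For $u\in P$, let $j(u)$ be the size of a longest chain with top vertex $u$, and let $\psi(u)=\phi(j(u),\iota(u),1)$. If $u<v$, then the corresponding triples are comparable in $\cS$, so $\psi(u)\subsetneq\psi(v)$. In particular, all $t$-chains of $P$ are mapped to red chains. If $u\not\le v$, then there is an $e\in\iota(u)\setminus\iota(v)$, and $x_e\in\psi(u)\setminus\psi(v)$. Thus $\psi$ is an embedding.
\end{proof}

The next lemma selects $h$ blobs from a longer stack.

\begin{lemma}\label{lem:select}
Let $M\ge h\ge2$, and let $\cS^*$ be a $(0,s)$-system with $M$ levels and $DM$ variable elements. Suppose that its subsystem on some $h$ levels is red with probability at least $\delta$, and that $D\ge4\ln(2/\delta)$. Then there is a $(0,s)$-system $\cS$ with $h$ levels, at least $D$ variable elements, and $p(\cS)\ge\delta/2$.
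\end{lemma}
\begin{proof}
Let $j_1<\dots<j_h$ be the given levels. Let $\bY$ be the random set of variable elements whose label is one of the $2h+1$ numbers
$$2j_1-1<2j_1<2j_2-1<2j_2<\dots<2j_h-1<2j_h<2j_h+1.$$
Its size is binomial with mean $DM\frac{2h+1}{2M+1}\ge Dh\ge2D$. Hence $|\bY|<D$ has probability at most $e^{-D/4}\le\delta/2$. We can therefore fix $\bY$, with $|\bY|\ge D$, and all labels outside $\bY$, so that the subsystem is red with conditional probability at least $\delta/2$.

Add to the core of level $j_a$ all variable elements outside $\bY$ with label less than $2j_a$. The labels on $\bY$ are still independent and uniform among the listed numbers. Renaming these numbers $1,\dots,2h+1$ in increasing order turns $2j_a$ into $2a$, and gives the desired system.
\end{proof}

We need two estimates for the cost.

\begin{lemma}\label{lem:cost}
Let $\cS$ be a blob system with $h$ levels and $p(\cS)>0$. Then
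$$\text{(i) }\ \Lambda(\cS)\le h\ln\frac1{p(\cS)},\qquad\qquad\text{(ii) }\ \Lambda(\cS)\le\sum_{v\in V}\ln\frac{p(\cS-\{v\})}{p(\cS)}.$$
\end{lemma}
\begin{proof}
Let $U$ be a subset of one level. Given all variables except $Y_v$, $v\in U$, the probability that $\cS$ is red equals $\one[\cS-U\text{ is red}]\prod_{v\in U}d_v$. Thus $\E_\nu\prod_{v\in U}d_v^{-1}\le p(\cS-U)/p(\cS)$, and Jensen's inequality gives
$$\sum_{v\in U}\E_\nu\ln(1/d_v)\le\ln\frac{p(\cS-U)}{p(\cS)}.$$
Sum this over the $h$ levels for (i), and over the singletons for (ii).
\end{proof}

\section{The Doubling Lemma}\label{sec:doubling}

\begin{lemma}[Doubling Lemma]\label{lem:doubling}
Let $\cS$ be a blob system with $h\ge2$ levels, non-empty poset $V$, and variable set $\bY$. Let $K\ge h$ be such that
$$p(\cS)\ge e^{-K},\qquad\Lambda(\cS)\le K,\qquad|\bY|\ge10^7h^4|V|K.$$
Then $p(\cS^x)\ge e^{-32K}$ for some $x\in\bY$.
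\end{lemma}

To prove this, we start with a red outcome in which $x$ belongs to every vertex, and resample the levels from bottom to top without $x$. When we reach level $j$, the new lower vertices avoid $x$ and the old upper vertices contain it. Hence $x$ can be treated as a variable element of the $j$-th blob. The old and the new vertices together form a red outcome of $\cS^x$. Gluing distributions along common marginals in this way is borrowed from entropy proofs of cases of Sidorenko's conjecture \cite{CKLL,Sz}. Here, the marginals agree only approximately.

Throughout this section, let $p=p(\cS)$, $D=|\bY|$, $q=2h+1$, and $\tau=30K$. Since $q\le5h/2$, we have
\begin{equation}\label{eq:D}
D\ge(500q^2)^2\,|V|K.
\end{equation}

\subsection{Choice of the ground element $x$}

For $v\in V$ and $x\in\bY$, let $b_{v,x}$ be the proportion of members of $\cF_v$ which contain $x$, with $b_{v,x}=1/2$ if $\cF_v$ is empty. For $j\in[h]$, define the random variables
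$$\sigma_{j,x}=\sum_{v\in V_j}|2b_{v,x}-1|\qquad\text{and}\qquad\xi_j=\min\Big\{\tau,\ \sum_{v\in V_j}\ln(1/d_v)\Big\}.$$
For $x\in\bY$, $a\in[q]$, and $j\in[h]$, let
$$\pi_a=q\,\nu(\lambda(x)=a),\qquad\beta_j=q\,\E_\nu\big[\one[\lambda(x)=2j]\,\sigma_{j,x}\big],\qquad\gamma_j=q\,\E_\nu\big[\one[\lambda(x)=2j]\,\xi_j\big].$$
These numbers depend on $x$, and so do
$$\alpha=\sum_{a=1}^q|\pi_a-1|,\qquad\beta=\sum_{j=1}^h\beta_j,\qquad\gamma=\sum_{j=1}^h\gamma_j,\qquad\eta=2\alpha+4\beta.$$
We bound their averages over $x\in\bY$.

Apply (\ref{eq:entropy}) to the labels. By the Cauchy--Schwarz inequality, the average of $\alpha$ is at most $q\sqrt{2K/D}$. Next, apply (\ref{eq:entropy}) to a uniformly random member of $\cF_v$. This gives $\sum_x(2b_{v,x}-1)^2\le2\ln(1/d_v)$. Since $\Lambda(\cS)\le K$, the Cauchy--Schwarz inequality shows that the average of $\beta$ is at most $q\sqrt{2|V|K/D}$. By (\ref{eq:D}), the average of $\eta$ is therefore at most $6\sqrt2/(500q)<1/(30q)$.

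Let $N_j=|\lambda^{-1}(2j)|$. The Chernoff bound and $p\ge e^{-K}$ give $\nu(N_j\ge2D/q)\le e^{K-D/(3q)}$. So the average of $\gamma$ is
$$\sum_{j=1}^h\frac qD\,\E_\nu[N_j\xi_j]\le2\Lambda(\cS)+hq\tau\,e^{K-D/(3q)}\le3K,$$
where we used (\ref{eq:D}) again. By Markov's inequality, we can fix an $x\in\bY$ with
\begin{equation}\label{eq:x}
\eta\le\frac1{10q}\qquad\text{and}\qquad\gamma\le9K.
\end{equation}

\subsection{Verification that $x$ can be passed from blob to blob}

A \textit{reduced outcome} $\omega$ consists of the labels on $\bY\setminus\{x\}$ and the sets $Y_v\setminus\{x\}$, $v\in V$. From now on, $\E$ and the norm $\|f\|=\E|f|$ refer to the uniform measure. For $0\le j\le h$, let $f_j(\omega)$ be the indicator that $\cS$ is red when $\omega$ is completed by $\lambda(x)=2j+1$. In other words, $x$ is added exactly to the vertices above level $j$. Note that $\E f_j=p\,\pi_{2j+1}$.

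Fix $j\in[h]$, and let $\rho$ be the part of $\omega$ which remains after deleting the sets on level $j$. Let $g_j^+(\rho)$, $g_j(\rho)$, and $g_j^-(\rho)$ be the probabilities that $\cS$ is red, given $\rho$ and given that $\lambda(x)$ equals $2j-1$, $2j$, and $2j+1$, respectively. Thus
$$g_j^+=\E[f_{j-1}\mid\rho]\qquad\text{and}\qquad g_j^-=\E[f_j\mid\rho].$$

In all three cases, $x$ belongs to all vertices above level $j$ and to no vertex below it. So the indicator $G(\rho)$ that all $t$-chains avoiding level $j$ are red is the same in the three cases. For $v\in V_j$, evaluate $d_v$ and $b_{v,x}$ at $\rho$ and $\lambda(x)=2j$. The sets on level $j$ are independent, so
$$g_j=G\prod_{v\in V_j}d_v,\qquad g_j^+=G\prod_{v\in V_j}2b_{v,x}d_v,\qquad g_j^-=G\prod_{v\in V_j}2(1-b_{v,x})d_v.$$
Since $\prod(1+y_v)\ge1-\sum|y_v|$ for numbers $y_v\in[-1,1]$, we obtain
\begin{equation}\label{eq:pointwise}
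g_j^\pm\ge(1-\sigma_{j,x})\,g_j.
\end{equation}
By definition,
\begin{equation}\label{eq:masses}
\E g_j=p\,\pi_{2j},\qquad\E g_j^\pm=p\,\pi_{2j\mp1},\qquad\E[g_j\sigma_{j,x}]=p\,\beta_j,\qquad\E[g_j\xi_j]=p\,\gamma_j.
\end{equation}
Any two functions satisfy $\|g'-g\|=2\,\E\max\{g-g',0\}+\E g'-\E g$. Hence (\ref{eq:pointwise}) and (\ref{eq:masses}) imply that
$$\|g_j^\pm-g_j\|\le p\,\big(2\beta_j+|\pi_{2j\mp1}-1|+|\pi_{2j}-1|\big).$$
Writing $\eta_j=\big(\|g_j^+-g_j\|+\|g_j^--g_j\|\big)/p$ and summing over $j$, we conclude that
\begin{equation}\label{eq:eta}
\eta_1+\dots+\eta_h\le4\beta+2\alpha=\eta.
\end{equation}

\subsection{Construction of a weight on the red outcomes of $\cS^x$}

Consider a uniformly random outcome of $\cS^x$. For $0\le j\le h$, let $\omega_j$ be the reduced outcome formed by the labels, the sets $Y_{(v,0)}$ with $\ell(v)\le j$, and the sets $Y_{(v,1)}$ with $\ell(v)>j$. For $j\ge1$, let $\rho_j$ be the common part of $\omega_{j-1}$ and $\omega_j$, that is, either of them without level $j$.

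The second coordinate is non-decreasing along a chain of $V\times\{0,1\}$. So every chain lies, for some $j$, among the vertices used by $\omega_j$. Therefore,
\begin{equation}\label{eq:stairs}
\cS^x\text{ is red whenever }f_0(\omega_0)=f_1(\omega_1)=\dots=f_h(\omega_h)=1.
\end{equation}
With the convention $0/0=0$, define
$$\Psi_0=\frac{f_0(\omega_0)}p\qquad\text{and}\qquad\Psi_j=\Psi_{j-1}\cdot\frac{f_j(\omega_j)}{g_j^-(\rho_j)}\quad\text{for }j\in[h].$$
The function $\Psi_{j-1}$ does not depend on the sets $Y_{(v,0)}$ with $\ell(v)\ge j$. The average of $f_j/g_j^-$ over the sets $Y_{(v,0)}$, $v\in V_j$, is $0$ or $1$.

Let $\psi_j=\E[\Psi_j\mid\omega_j]$ and $\chi_j=\E[\Psi_{j-1}\mid\rho_j]=\E[\psi_{j-1}\mid\rho_j]$. Then $\psi_j=\chi_jf_j/g_j^-$. It follows that
$$\|\chi_j-g_j^+/p\|\le\|\psi_{j-1}-f_{j-1}/p\|\qquad\text{and}\qquad\|\psi_j-f_j/p\|\le\|\chi_j-g_j^-/p\|.$$
We have $\psi_0=f_0/p$. By induction on $j$, both $\|\chi_j-g_j/p\|$ and $\|\psi_j-f_j/p\|$ are at most $\eta_1+\dots+\eta_j$. In particular, (\ref{eq:eta}) gives
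\begin{equation}\label{eq:close}
\|\chi_j-g_j/p\|\le\eta\quad\text{for all }j\in[h],\qquad\text{and}\qquad\E\Psi_h\ge\pi_{2h+1}-\eta\ge1-\tfrac32\eta.
\end{equation}

\subsection{Completion of the proof}

It remains to show that much of the weight lies on outcomes where $\Psi_h$ is not too large. Let $\zeta_j=\min\{\tau,\ln(1/g_j^-)\}$. This is a function of $\rho_j$ with values in $[0,\tau]$. Wherever $g_j>0$,
$$\zeta_j\le\xi_j+1+2\tau\sigma_{j,x}.$$
Indeed, this is trivial if $\sigma_{j,x}>1/2$, and otherwise $g_j^-\ge g_j/2$ by (\ref{eq:pointwise}).

Average over the sets $Y_{(v,0)}$ on the levels $h,h-1,\dots,j$, in this order, and then use (\ref{eq:close}) and (\ref{eq:masses}). We get
$$\E[\Psi_h\zeta_j]\le\E[\Psi_{j-1}\zeta_j]=\E[\chi_j\zeta_j]\le\gamma_j+\pi_{2j}+2\tau\beta_j+\tau\eta.$$
Let $\zeta=\zeta_1+\dots+\zeta_h$. Recall from (\ref{eq:x}) that $\gamma\le9K$. Moreover, $\sum_j\pi_{2j}\le h+\alpha\le2K$ and $\beta\le\eta/4$. Thus
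$$\E\big[\Psi_h\one[\zeta\ge\tau]\big]\le\frac{\E[\Psi_h\zeta]}\tau\le\frac{11}{30}+\Big(h+\frac12\Big)\eta.$$
Together with (\ref{eq:close}) and (\ref{eq:x}), this shows that
$$\E\big[\Psi_h\one[\zeta<\tau]\big]\ge\frac{19}{30}-(h+2)\eta\ge\frac12.$$
If $\zeta<\tau$, then $\prod_jg_j^-(\rho_j)>e^{-\tau}$, so $\Psi_h\le e^\tau/p$. If $\Psi_h>0$, then $\cS^x$ is red by (\ref{eq:stairs}). Therefore,
$$p(\cS^x)\ge\tfrac12\,p\,e^{-\tau}\ge\tfrac12e^{-31K}\ge e^{-32K},$$
which proves Lemma \ref{lem:doubling}.\qed

\section{Bounds on the Ramsey number $R_{k,t}(P)$}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For the lower bound, take a $k$-coloring of the $t$-subsets of $\{0,\dots,r-2\}$ without a monochromatic $h$-set. Give each $t$-chain of $Q_{r-2}$ the color of the set of sizes of its members. Then no $h$-chain is monochromatic, and so no copy of $P$ is.
\medskip

For the upper bound, let
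$$L=h\ln(kr),\qquad D=\big\lceil10^6h^5(64h)^nL\big\rceil,\qquad N=(D+1)r.$$
Note that $N\le2^{21}h^6(64h)^nr\log(kr)$. Fix a $k$-coloring of the $t$-chains of $Q_N$.

Consider the $(0,1)$-system with $r$ levels, cores $S_j=[j]$, and variable set $[N]\setminus[r]$. Each outcome is a chain on $r$ vertices, so it contains a monochromatic $h$-chain. Hence there are $h$ levels and a color, say red, such that the subsystem on these levels is red with probability at least $\delta=1/(kr^h)$. Since $\ln(2/\delta)\le L$, Lemma \ref{lem:select} provides a $(0,1)$-system $\cS_0$ with $h$ levels, at least $D$ variable elements, and $p(\cS_0)\ge e^{-L}$.

Let $L_i=(32h)^iL$. Suppose that for some $i<n$ we have an $(i,1)$-system $\cS_i$ with $h$ levels, at least $D-i$ variable elements, and $p(\cS_i)\ge e^{-L_i}$. By Lemma \ref{lem:cost} (i), its cost is at most $K=hL_i$. It has $h2^i$ vertices, and
$$10^7h^4\cdot h2^i\cdot K\le10^7h^6(64h)^{n-1}L\le D/2\le D-i.$$
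So the Doubling Lemma gives an $(i+1,1)$-system $\cS_{i+1}$ with at least $D-i-1$ variable elements and $p(\cS_{i+1})\ge e^{-32K}=e^{-L_{i+1}}$. After $n$ steps, Lemma \ref{lem:copy} yields a monochromatic copy of $P$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cube}]
The height of $Q_n$ is $n+1$, so Theorem \ref{thm:main} gives
$$r-1\le R_{k,t}(Q_n)\le2^{O(n\log n)}\,r\log r,\qquad\text{where }r=r_t(n+1;k).$$
A random coloring shows that $r\ge2^{\Omega(n^{t-1})}$, see \cite{GRS}. For $t\ge3$, the factor $2^{O(n\log n)}\log r$ is therefore $r^{o(1)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:colors}]
If $h=t$, then $r=t$, and Theorem \ref{thm:main} gives $R_{k,t}(P)=O(\log k)$. Conversely, $Q_N$ has at most $(t+1)^N$ chains of size $t$. If $(t+1)^N\le k$, they can receive distinct colors, and then no copy of $P$ is monochromatic.

If $h>t$, then $\binom rt>k$, since otherwise the $t$-subsets of $[r]$ could receive distinct colors. Thus $\log(kr)=O(\log r)$, and the claim follows from Theorem \ref{thm:main}.
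\end{proof}

\section{Upper bound on the Ramsey number $R_{k,2}(P)$}\label{sec:pairs}

In Section \ref{sec:main}, each doubling multiplied the exponent by $32h$, where the factor $h$ came from Lemma \ref{lem:cost} (i). We avoid this factor by keeping many spare copies of each vertex. For $t=2$, a system with that many copies is cheap to obtain.

\subsection{Construction of the initial system}

The next lemma combines the neighborhood argument of Erd\H{o}s and Szekeres \cite{ES} with the convexity argument of K\H{o}v\'ari, S\'os, and Tur\'an \cite{KST}.

\begin{lemma}\label{lem:blowup}
Let $k\ge2$, $s\ge1$, $g\ge0$, and $M=k^g$. Let $(\Omega_j,\mu_j)$, $j\in[M]$, be disjoint finite probability spaces, and color all pairs of points from different spaces with $k$ colors. Take $s$ samples from each space, all independently. For indices $J=(j_1<\dots<j_g)$ and colors $C=(c_1,\dots,c_g)$, let $A_{J,C}$ be the event that, for all $a<b$, every pair of samples from $\Omega_{j_a}$ and $\Omega_{j_b}$ has color $c_a$. Then
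$$\sum_{J,C}\Pr(A_{J,C})\ge4^{-Mgs^2}.$$
\end{lemma}
\begin{proof}
We use induction on $g$. For $g=0$ the sum equals $1$, so let $g\ge1$. For any points $u_j\in\Omega_j$, $j\in[M]$, there are a color $c$ and a set $I\subseteq\{2,\dots,M\}$ of size $k^{g-1}$ such that all pairs $u_1u_j$, $j\in I$, have color $c$. Fix $c$ and $I$ for which this happens for independent random points with probability at least $1/(k2^M)\ge4^{-M}$.

For $j\in I$, let $U_j$ be the set of points of $\Omega_j$ which are joined in color $c$ to all $s$ samples from $\Omega_1$. Let $Z=\prod_{j\in I}\mu_j(U_j)$. By Jensen's inequality, $\E Z\ge4^{-Ms}$, and hence $\E Z^s\ge4^{-Ms^2}$.

Fix samples from $\Omega_1$ with $Z>0$, and apply the induction hypothesis to the sets $U_j$, $j\in I$, with the conditioned measures. For any $g-1$ indices $j\in I$, the probability that all their samples fall into the respective sets $U_j$ is at least $Z^s$. So the terms with $j_1=1$ and $c_1=c$ have conditional probabilities summing to at least $Z^s\,4^{-M(g-1)s^2}$. Taking the expectation completes the proof.
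\end{proof}

\subsection{Finding a subsystem of small cost}

\begin{lemma}\label{lem:thin}
Let $\cS$ be an $(i,4s)$-system with $h$ levels and $p(\cS)\ge e^{-K}$, where $K>0$. Suppose that $h2^ie^{-s/2}<1/2$. Then $\cS$ has a subsystem of cost at most $4K$ which, for every $j$ and $X$, contains at least $s$ of the vertices $(j,X,a)$.
\end{lemma}
\begin{proof}
For $U\subseteq V$, let $\kappa(U)=\ln(1/p(\cS_U))$, where $\cS_U$ is the subsystem on $U$. This function is increasing and takes values in $[0,K]$. Let $U_\theta$ contain each vertex independently with probability $\theta$, and let $F(\theta)=\E\kappa(U_\theta)$. By the mean value theorem, $F'(\theta)\le2K$ for some $\theta\in(1/2,1)$. Differentiating the polynomial $F$, as in the Margulis--Russo formula \cite{Russo}, we find that
$$\E\sum_{v\in U_\theta}\big(\kappa(U_\theta)-\kappa(U_\theta\setminus\{v\})\big)=\theta F'(\theta)\le2K.$$
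By Lemma \ref{lem:cost} (ii) and Markov's inequality, the subsystem on $U_\theta$ has cost at most $4K$ with probability at least $1/2$.

For fixed $j$ and $X$, Hoeffding's inequality shows that fewer than $s$ of the $4s$ vertices $(j,X,a)$ are chosen with probability at most $e^{-2s^2/(4s)}=e^{-s/2}$. There are $h2^i$ such pairs, so some outcome has both properties.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
Let $g=kh$ and $M=k^g$. For $0\le i\le n$, let
$$s_i=4^{2n-i}\qquad\text{and}\qquad K_i=128^i\cdot4Mgs_0^2.$$
Let $D=10^6h^52^{11n}K_0$ and $N=(D+1)M$. Then $N\le2^{22}h^62^{19n}k^{2kh+1}$. Fix a $k$-coloring of the $2$-chains of $Q_N$.

Consider the $(0,s_0)$-system with $M$ levels, cores $S_j=[j]$, and variable set $[N]\setminus[M]$. Given the labeling, each level consists of $s_0$ independent samples from a blob, and any two vertices from different blobs form a $2$-chain. Apply Lemma \ref{lem:blowup} for each labeling and take the average. There are at most $(kM)^g\le4^{Mg}$ pairs $(J,C)$, so one of the events $A_{J,C}$ has probability at least $\delta=4^{-2Mgs_0^2}$.

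Some color, say red, occurs at least $h$ times in $C$. The subsystem on $h$ corresponding levels is red with probability at least $\delta$. Since $\ln(2/\delta)\le K_0$, Lemma \ref{lem:select} provides a $(0,s_0)$-system $\cS_0$ with $h$ levels, at least $D$ variable elements, and $p(\cS_0)\ge e^{-K_0}$.
\medskip

Suppose that for some $i<n$ we have an $(i,s_i)$-system $\cS_i$ with $h$ levels, at least $D-i$ variable elements, and $p(\cS_i)\ge e^{-K_i}$. Note that $s_i=4s_{i+1}$, $s_{i+1}\ge4^n$, and $h\le n+1\le2^n$. Hence
$$h2^ie^{-s_{i+1}/2}\le\tfrac12\,4^ne^{-4^n/2}<\tfrac12.$$
Let $\cS$ be the subsystem given by Lemma \ref{lem:thin}, and let $K=4K_i$. Then $p(\cS)\ge e^{-K}$ and $\Lambda(\cS)\le K$. Moreover, $\cS$ has at most $h2^is_i\le h16^n$ vertices, and
$$10^7h^4\cdot h16^n\cdot K\le D/2\le D-i.$$
By the Doubling Lemma, $p(\cS^x)\ge e^{-32K}=e^{-K_{i+1}}$ for some $x$. The system $\cS^x$ contains an $(i+1,s_{i+1})$-system as a subsystem, which we take as $\cS_{i+1}$. After $n$ steps, Lemma \ref{lem:copy} yields a monochromatic copy of $P$.

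For $P=Q_n$ and fixed $k$, this gives $R_{k,2}(Q_n)\le2^{O(n)}$. The matching lower bound follows from Theorem \ref{thm:main} and Erd\H{o}s's bound $r_2(n+1;k)\ge2^{\Omega(n)}$, see \cite{GRS}.
\end{proof}

\section{Concluding remarks}

We determined the growth of $R_{k,t}(Q_n)$ for $t\ge3$ in terms of hypergraph Ramsey numbers, and showed that it is exponential for $t=2$. For $t\ge3$ and $k\in\{2,3\}$, Corollary \ref{cor:cube} shows that finding the tower height of $R_{k,t}(Q_n)$ is the same problem as finding that of $r_t(n+1;k)$, see \cite{CFS} for the latter. Every induced copy is a weak copy, and the lower bound in Theorem \ref{thm:main} only uses a longest chain. Hence all our results also hold for weak copies, apart from the lower bound for $h=t$ in Corollary \ref{cor:colors}, which we do not need to alter since a weak copy also contains two distinct $t$-chains.

For $t=2$, we did not try to optimize the base of the exponential. We do not know whether $R_{k,2}(Q_n)=r_2(n+1;k)^{1+o(1)}$.
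\medskip

For a fixed poset, the logarithmic factor in Corollary \ref{cor:colors} comes from choosing $h$ out of $r$ blobs by the pigeonhole principle. We expect that it can be removed.

\begin{conjecture}
Let $t\ge2$, and let $P$ be a fixed poset of height $h>t$. Then $R_{k,t}(P)=\Theta\big(r_t(h;k)\big)$ as $k\to\infty$.
\end{conjecture}

\noindent A natural first case is $P=Q_2$ and $t=2$, where $r_2(3;k)$ is the $k$-color Ramsey number of the triangle.

\end{document}
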